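\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\E{E_{10}}
\def\KE{E_{10}/K(E_{10})}
\def\R{\mathbb{R}}
\def\e{\epsilon}
\def\fg{\mathfrak{g}}
\def\fd{\mathfrak{d}}
\def\tr{\mathrm{tr}\,}
\def\pr{\mathrm{pr}\,}

\begin{document}

\begin{center}
{\bf \Large Cosmological Singularities and the Gravity/Coset Correspondence at All Levels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{minipage}{12cm}
\textbf{Abstract:}
The dynamics of eleven-dimensional supergravity at a spatial point is known to agree, below height 30, with null geodesic motion on $\KE$. We extend this correspondence to all heights, and to gradients of all orders in all ten directions, as an identity of formal power series around a generic Kasner epoch. Supergravity becomes equivalent to the coset model, with Noether charge in the ``gradient representations'', together with constants of motion which record the spatial variation of the Kasner exponents and of the time slicing. Setting these constants to zero leaves 248 of the 256 free functions of the general solution, and on this sector the dictionary is one-to-one and $GL(10)$-covariant. We also prove that no differentiable covariant dictionary, local or not, can resolve the other eight functions. They give rise to Jordan blocks, starting at height 30, which the coset model does not possess.
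\end{minipage}

\vspace{1cm}

\section{Introduction}

Near a spacelike singularity, the Belinsky-Khalatnikov-Lifshitz analysis \cite{BKL} reduces eleven-dimensional supergravity to a billiard in the Weyl chamber of the hyperbolic Kac-Moody algebra $\E$ \cite{DH}. Damour, Henneaux and Nicolai \cite{DHN} found that the agreement extends well beyond the billiard. They gave a {\em dictionary} under which the supergravity equations at a spatial point coincide with those of a null geodesic on $\KE$, apart from terms of height 30 or more. They also found in $\E$ three infinite towers of $GL(10)$ representations with the index structure of higher spatial gradients. This led to the conjecture, reviewed in \cite{Damour}, that a dynamics-preserving map relates {\em all} the spatial Taylor coefficients of the supergravity fields to coset variables. The map was expected to become spatially non-local from height 30 on.

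The terms that fail to match were written out in \cite{DN}, and the constraints were incorporated in the same truncation in \cite{DKN}. Some deformation parameters, such as the Romans mass, have been matched at higher roots, but the mismatch at the imaginary roots remained \cite{HJKP,BHKNNP}. The closest earlier result is that of Kleinschmidt and Nicolai \cite{KN}. They related polarised Gowdy cosmologies, which depend on one spatial coordinate and obey a linear wave equation, to geodesics of a Heisenberg coset model. More recently, Cederwall and Palmkvist \cite{CP} gave an algebraic origin for the gradient towers, without a dynamical dictionary. To our knowledge, no dictionary has been given for the nonlinear equations with gradients of all orders in all directions.

We construct such a dictionary here (Theorem~\ref{th1}). It uses the unmodified $\E$ model, is local at each order, and holds at every level, hence at every height. It represents by a geodesic everything in a generic supergravity solution except the spatial variation of the Kasner exponents and of the time slicing, which decouples. We then show that this exception is unavoidable for a dictionary that respects the $GL(10)$ symmetry common to the two models (Theorem~\ref{th2}). In its covariant form, the conjecture is thus true for 248 of the 256 free functions of supergravity, and false for the other eight.

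The method is Poincar\'e's theory of normal forms \cite{Arnold}, applied to both models. The use of asymptotic data and asymptotic constraints is taken from the Fuchsian treatment of singularities \cite{AR,DHRW,DdB}. That the Young conditions on the gradient towers express the vanishing of divergences was noted in \cite{KN}. As in \cite{DHN}, we treat the bosonic sector and the expansion is formal. We make no claim about its convergence.

\section{The near-singularity expansion}

Let us first write the supergravity equations around the point $x=0$ of $V=\R^{10}$. In the gauge of \cite{DHN}, the metric and the 4-form are
\[
ds^2=-N^2dt^2+g_{ij}dx^idx^j,\qquad N=\sqrt{\det g},
\]
\[
{\cal F}=dt\wedge E+B,\qquad *{\cal F}=H+dt\wedge\tilde B .
\]
The independent variables are $g$, $K=-\frac12g^{-1}\dot g$, the spatial 7-form $H$ and the spatial 4-form $B$. One has $E=\pm N\star H$ and $\tilde B=\pm N\star B$, where $\star$ is the spatial Hodge dual. Signs written $\pm$ depend on orientation conventions and will play no role.

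We trade $(g,K)$ for the eigenvalues $v^a$ of $K$ and an orthonormal coframe $\theta^a=\theta^a_i dx^i$ diagonalizing $K$, with $\det\theta=N$.\footnote{The $v^a$ will be distinct, so the coframe is defined up to signed permutations. We regard its choice as part of the data, in both models.} For a diagonal metric, $\theta^a=e^{-\beta^a}dx^a$ and $v^a=\dot\beta^a$. The DeWitt metric is $(v|v)=\sum(v^a)^2-(\tr v)^2$, with $\tr v=\sum v^a$, and the Kasner exponents are $p_a=v^a/\tr v$.

The near-singularity expansion is an expansion in small spatial volume. We organize it by substituting $\theta\to\e^{1/6}\theta$ at fixed $t,x,H,B$, which multiplies each wall of level $\ell$ by $\e^\ell$. The evolution equations become
\begin{align}
\dot K=S&\equiv\e N^2\big(\tfrac13|H|^2-\tfrac12H^2\big)+\e^2N^2\big(\tfrac16|B|^2-\tfrac12B^2\big)\nonumber\\
&\quad+\e^3\big(N^2\,{\rm Ric}-N\nabla\nabla N\big),\label{evK}\\
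\dot B&=\e\,dE,\qquad \dot H=\e^2d\tilde B-\e\,E\wedge B .\label{evF}
\end{align}
Here $|B|^2=\frac1{4!}B_{ijkl}B^{ijkl}$ and $(B^2)_{ij}=\langle\iota_iB,\iota_jB\rangle$, likewise for $H$, and one index is raised in (\ref{evK}). Differentiating $K=\theta^{-1}{\rm diag}(v)\,\theta$ gives, in frame components,
\begin{equation}\label{evframe}
\dot v^a=S^a{}_a,\qquad \dot\theta^a=-v^a\theta^a+\sum_{b\ne a}\frac{S^a{}_b}{v^a-v^b}\,\theta^b .
\end{equation}
With $\pi=K-\tr K$, whose eigenvalues are $\pi_a=v^a-\tr v$, the constraints are the vanishing of
\begin{align}
C_\perp&=(v|v)+N^2\big(\tfrac12\e|H|^2+\tfrac12\e^2|B|^2-\e^3R\big),\nonumber\\
C_i&=\partial_j\pi^j{}_i-\tfrac12\pi^{jk}\partial_ig_{jk}\pm\tfrac12\,H\wedge\iota_iB/d^{10}x,\label{con}\\
C_H&=dH+\tfrac12B\wedge B,\qquad C_B=dB .\nonumber
\end{align}
Along (\ref{evK}), (\ref{evF}), the Bianchi identities give
\begin{equation}\label{prop}
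\dot C_i=\tfrac12\partial_iC_\perp+\dots,\qquad \dot C_\perp=\dots,\qquad \dot C_H=\dots,\qquad\dot C_B=0 .
\end{equation}
The dots are linear in the constraints and carry positive powers of $\e$. They are multiples of $\e N^2\langle H,\iota_iC_H\rangle$ and $\e^2N^2\langle B,\iota_iC_B\rangle$ in the first equation, of $\e^3\partial_i(N^2g^{ij}C_j)$ in the second, and of $\e E\wedge C_B$ in the third.

Call a real null vector $v$ {\em generic} if every polynomial with rational coefficients that vanishes at $v$ is divisible by $(v|v)$. Almost every null vector is generic. A {\em state} is a set of fields $u=(\theta,v,H,B)$ with components in the ring $\R[[x,\e]]$ of formal power series, such that $\det\theta>0$ and $v$ is generic at $x=\e=0$. A state is thus a complete list of spatial Taylor coefficients at one time.

It will be useful to treat a class of systems that also contains the coset model. Its variables are $u=(\theta,v,z)$, where at present $z=(H,B)$. Let $\cal R$ be the algebra of polynomials in $\theta$, $\theta^{-1}$, $v$, $z$ and their spatial derivatives, in which we allow division by polynomials in $v$ with rational coefficients not divisible by $(v|v)$. Every element of $\cal R$ can be evaluated on a state. We give $\theta^a_i$ and its derivatives the {\em weight} $\beta^a$, and $v,z$ the weight zero. Weights are then integer linear forms $\mu(\beta)$. The {\em degree} of a weight is the sum of its coefficients.

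The systems that we consider have $\partial_t=X_0+\sum_{k\ge1}\e^kX_k$, where the $X_k$ are derivations of $\cal R$ commuting with $\partial_i$, each $X_k$ raises the degree by $6k$, and $X_0$ is the {\em Kasner flow}
\[
\dot\theta^a=-v^a\theta^a,\qquad \dot v=0,\qquad\dot z=0 .
\]
Eqs.~(\ref{evF}), (\ref{evframe}) are of this form.

Finally, call a function $f(t)$ with values in $\R[[x,\e]]$ {\em transient} if, for every $n$, one has $q(\partial_t)f\equiv0$ mod $\e^n$ for some polynomial $q$ with time-independent coefficients in $\R[[x,\e]]$ and with $q(0)$ invertible.\footnote{The name refers to the absence of a constant term. The exponentials that make up $f$ need not decay.} Transients form a module over $\R[[x,\e]]$. Since $q(\partial_t)$ is injective on polynomials, {\em a transient that is polynomial in $t$ vanishes}.

\begin{lemma}\label{lem1}
For any such system there is an invertible substitution $u=\phi(\bar u)=\bar u+\sum_{k\ge1}\e^k\phi_k(\bar u)$, with $\phi_k$ in $\cal R$, which maps the solutions $\bar u(t)$ of the Kasner flow bijectively onto the solutions $u(t)$ of the system. Given $u$, the Kasner solution $\bar u$ is the only one for which $v-\bar v$, $z-\bar z$ and $\bar\theta^{-1}\theta-1$ are transient.
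\end{lemma}

\begin{proof}
By the Leibniz rule, $X_0=-\mu(v)+{\cal N}$ on elements of weight $\mu$, where the derivation $\cal N$ moves at least one derivative from a factor $\theta$ to a factor $v$. It preserves weights, annihilates functions of $v$, and lowers the number of derivatives acting on $\theta$. Hence every $f\in{\cal R}$ obeys
\begin{equation}\label{q}
q(X_0)f=0,\qquad q(s)=\prod_\mu\big(s+\mu(v)\big)^r,
\end{equation}
for some $r$, the product running over the weights present in $f$. If $f$ has non-zero degree, no $\mu$ is zero and $q(0)$ is invertible in $\cal R$. So $X_0$ is bijective in each non-zero degree.

Insert $v=\bar v+\sum\e^kv_k$, $z=\bar z+\sum\e^kz_k$ and $\theta=\bar\theta(1+\sum\e^k\psi_k)$ in the equations, with $v_k,z_k,\psi_k$ of degree $6k$. At order $\e^k$, this expresses $X_0v_k$ and $X_0z_k$ in terms of lower orders, and $X_0\psi_k$ in terms of $v_k$ and lower orders. The right-hand sides have degree $6k$, so the equations can be solved. As $\phi$ is the identity modulo $\e$, it has an inverse of the same form.

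By (\ref{q}), any series $\sum_{k\ge1}\e^kf_k(\bar u(t))$ with $f_k$ of degree $6k$ is transient. This applies to the three differences in the statement. Suppose that $\bar u'$ has the same property as $\bar u$. Then $\bar v-\bar v'$ and $\bar z-\bar z'$ are constant and transient, so they vanish. It follows that $G=\bar\theta'^{-1}\bar\theta$ is constant. Now $G-1=(\bar\theta'^{-1}\theta-1)-G(\bar\theta^{-1}\theta-1)$ is transient, so $G=1$.
\end{proof}

We call $\bar u$ the {\em asymptotic data} of $u$. The {\em asymptotic constraints} $C^{(0)}$ are obtained from (\ref{con}) by replacing $C_\perp$ with $(v|v)$.

\begin{lemma}\label{lem2}
A solution of (\ref{evF}), (\ref{evframe}) satisfies $C(u)=0$ if and only if its asymptotic data satisfy $C^{(0)}(\bar u)=0$.
\end{lemma}

\begin{proof}
The coefficient of $\e^k$ in $C\circ\phi$ has degree $6k$, so $C(u)-C^{(0)}(\bar u)$ is transient. Also, $C^{(0)}(\bar u)$ obeys (\ref{prop}) without the dots, and is therefore polynomial in $t$. If $C(u)=0$, then $C^{(0)}(\bar u)$ is also transient, so it vanishes. Conversely, if $C^{(0)}(\bar u)=0$, then $C(u)$ is transient. The coefficient of the lowest power of $\e$ in $C(u)$ is then transient and obeys (\ref{prop}) without the dots. It is polynomial in $t$, so it vanishes.
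\end{proof}

Two symmetries will be needed. The first consists of the diffeomorphisms that preserve $d^{10}x$. We count as {\em gauge transformations} those that fix the origin and have the identity as their Jacobian matrix there. The second is the group $GL^+(10)$ of matrices $\gamma$ with $|\gamma|\equiv\det\gamma>0$. It acts by the linear map $L=\gamma/|\gamma|$ of $V$, combined with the scaling symmetry of supergravity:
\begin{equation}\label{GL}
\theta\to|\gamma|\,L^*\theta,\qquad v\to L^*v,\qquad H\to|\gamma|^6L^*H,\qquad B\to|\gamma|^3L^*B .
\end{equation}
This multiplies the eleven-dimensional metric by $|\gamma|^2$, preserves $t$ and the condition $N=\sqrt{\det g}$, and sends $\theta(0)$ to $\theta(0)\gamma$. Both symmetries commute with the full flow and with the Kasner flow, and they preserve transients. By the uniqueness in Lemma~\ref{lem1}, they commute with $\phi$.

\section{Gravity/Coset correspondence at all levels}

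Let $\bigoplus_\ell\fg_\ell$ be the level decomposition of the Lie algebra of $\E$, with $\fg_0=\mathfrak{gl}(V)$ and $\fg_1=\Lambda^3V$. We write $\gamma\cdot$ for the action of $GL^+(10)$, under which a scalar $\lambda$ multiplies $\fg_\ell$ by $\lambda^{3\ell}$. The transpose $T$ is minus the Chevalley involution. In the triangular gauge of \cite{DHN,DN}, a point of the coset is ${\cal V}=\theta\,e^A$, with $\theta\in GL^+(10)$ and $A\in\prod_{\ell\ge1}\fg_{-\ell}$. Define the momenta $Y_\ell\in\fg_\ell$ by
\[
\dot{\cal V}{\cal V}^{-1}=\dot\theta\theta^{-1}+\sum_{\ell\ge1}P_\ell^T,\qquad P_\ell=\theta\cdot Y_\ell .
\]
The geodesic equation is $\dot P=[Q,P]$, where $P$ and $Q$ are the symmetric and antisymmetric parts of this velocity. Put $g=\theta^T\theta$ and $K=-\frac12g^{-1}\dot g$, and rescale $\theta$ by $\e^{1/6}$ as before. Level by level, one finds
\begin{align}
\theta\dot K\theta^{-1}&=\tfrac12\sum_{\ell\ge1}\e^\ell[P_\ell,P_\ell^T],\qquad
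\dot Y_\ell=\sum_{k\ge1}\e^k\big[(g\cdot Y_k)^T,Y_{\ell+k}\big],\nonumber\\
(\partial_te^A)e^{-A}&=\sum_{\ell\ge1}\e^\ell(g\cdot Y_\ell)^T .\label{coset}
\end{align}
No level is discarded, and each order in $\e$ is a finite sum. Using the local $SO(10)$ to diagonalize $K$ gives (\ref{evframe}) again. So Lemma~\ref{lem1} applies, with $z=(Y,A)$ and no dependence on $x$. We write $\phi'$ for the resulting substitution. It commutes with the symmetry ${\cal V}\to{\cal V}\gamma$.

The conserved norm $(P|P)$ differs from $(\bar v|\bar v)$ by a transient, so the two are equal. If $\bar A=0$, the last equation in (\ref{coset}) shows by induction that the level $-\ell$ part of $A$ is $O(\e^\ell)$. The Noether charge $J={\cal V}^{-1}P{\cal V}$ is then well defined, and the same argument gives
\begin{equation}\label{J}
J=-\bar K+\tfrac12\sum_{\ell\ge1}\bar Y_\ell .
\end{equation}

We use one result of \cite{DHN} on the higher levels. For each $n\ge0$, the levels $3n+1$, $3n+2$ and $3n+3$ contain, exactly once, the representations with Dynkin labels $(00100000n)$, $(00000100n)$ and $(10000001n)$, respectively. We denote these {\em gradient representations} by $\fd_\ell\subset\fg_\ell$. Up to a factor $(\det)^{n+1}$, they are the Cartan (highest) components of
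\begin{equation}\label{tens}
S^nV^*\otimes\Lambda^7V^*,\qquad S^nV^*\otimes\Lambda^4V^*,\qquad S^nV^*\otimes\Lambda^2V^*\otimes V .
\end{equation}
Let pr be the equivariant projection of these spaces onto $\fd_\ell$. We normalize it as in \cite{DHN} for $\ell\le3$, and arbitrarily for $\ell>3$. A {\em gradient geodesic} is a null solution of (\ref{coset}), with generic velocity at $\e=0$, such that $\bar A=0$ and $\bar Y_\ell\in\fd_\ell$ for all $\ell$. By (\ref{J}), its charge lies in $\mathfrak{gl}(10)\oplus\prod\fd_\ell$. The components of $Y_\ell(t)$ outside $\fd_\ell$ need not vanish, but they are determined by the others.

The dictionary $\Phi$ is built in three steps. Given a supergravity state, we first pass to its asymptotic data $\bar u=\phi^{-1}(u)$. With $\bar N=\det\bar\theta$, define
\begin{equation}\label{frame}
\tau=-\frac{\ln\bar N}{\tr\bar v},\qquad \vartheta^a=e^{\bar v^a\tau}\,\bar\theta^a .
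\end{equation}
Then $\dot\tau=1$, $\dot\vartheta^a=0$ and $\det\vartheta=1$. Let $f_a$ be the frame dual to $\vartheta^a$, and let $y^a$ be its exponential coordinates, which label the point $\exp(y^af_a)(0)$. A subscript $[n]$ will denote the part of degree $n$ in $y$. For a scalar, this is its $n$-th symmetrized frame derivative divided by $n!$. Let $\mathsf H$, $\mathsf B$ and $\mathsf C^a_{bc}$ be the components, in the frame $\vartheta$, of $\bar H$, $\bar B$ and $d\vartheta^a=\frac12\mathsf C^a_{bc}\vartheta^b\wedge\vartheta^c$.

Secondly, we define asymptotic data for the coset model as follows:

\smallskip
\noindent(0) $\bar\theta_{\rm coset}=\bar\theta(0)$, $\bar v_{\rm coset}=\bar v(0)$ and $\bar A=0$;

\noindent(1) $\bar Y_{3n+1}=\vartheta(0)^{-1}\cdot\pr\mathsf H_{[n]}$;

\noindent(2) $\bar Y_{3n+2}=\vartheta(0)^{-1}\cdot\pr\mathsf B_{[n]}$;

\noindent(3) $\bar Y_{3n+3}=\vartheta(0)^{-1}\cdot\pr\mathsf C_{[n]}$.
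\smallskip

\noindent Thirdly, we apply $\phi'$ to obtain the coset state $\Phi(u)$.

We also record ten {\em spectators} $\sigma$. These are the series in $y$ obtained from $\bar v^1,\dots,\bar v^9,\tau$ by subtracting their values at the origin.

\begin{theorem}\label{th1}
\hfill
\begin{itemize}
\item[(a)] The map $(\Phi,\sigma)$ is a bijection from supergravity states satisfying all the constraints, modulo gauge transformations, onto pairs formed by a state of a gradient geodesic and ten arbitrary series without constant term. It carries the supergravity evolution into geodesic motion with affine parameter $t$, to all orders in $\e$, and $\sigma$ is conserved.
\item[(b)] $\Phi$ is local. At each order in $\e$, each coset variable is a polynomial in $\theta(0)^{-1}$, $\ln N(0)$ and finitely many Taylor coefficients of $u$ at the same time, with coefficients rational in $v(0)$.
\item[(c)] On the sector $\sigma=0$, the logarithm is absent and $\Phi$ commutes with $GL^+(10)$.
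\item[(d)] At order $\e^0$ and levels $\ell\le3$, $\Phi$ is the dictionary of \cite{DHN} in the frame $\vartheta$. If that dictionary maps a spatially homogeneous solution to an exact geodesic, then $\Phi$ gives the same $\theta(t)$, $v(t)$ and $Y(t)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The quantities $\bar Y_\ell$ and $\sigma$ are gauge invariant and time independent, and $(\bar\theta(0),\bar v(0))$ follows the Kasner flow. By Lemma~\ref{lem1}, $\Phi$ therefore preserves the dynamics. By Lemma~\ref{lem2}, it remains to show that the asymptotic constraints have exactly one solution, up to gauge, for given $\bar\theta(0)$, $\bar v(0)$, $\sigma$ and $\bar Y_\ell\in\fd_\ell$. We drop the bars while doing so.

The equation $(v|v)=0$ is linear in $v^{10}$, with invertible coefficient $-2\sum_{a\le9}v^a$. So the given data determine $v(y)$, $\tau(y)$ and $\vartheta(0)$. Exponential coordinates are characterized by
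\[
\vartheta^a=dy^a+h^a,\qquad h^a(0)=0,\qquad\iota_yh^a=0 ,
\]
where $\iota_y$ is contraction with $y^a\partial/\partial y^a$. Given $h$, the coordinates $x$ are recovered, uniquely up to a gauge transformation, from $\vartheta(0)$ and $d^{10}x=\vartheta^1\wedge\dots\wedge\vartheta^{10}$. The unknowns are thus $h$, $H$ and $B$, as series in $y$.

In the momentum constraint, $\frac12\pi^{jk}\partial_ig_{jk}=\sum_a\pi_a(\theta^{-1})^j_a\,\partial_i\theta^a_j$. Replacing $\theta$ with $\vartheta$ changes this by $\sum_a\pi_a\partial_i(v^a\tau)=(v|v)\partial_i\tau+\frac12\tau\partial_i(v|v)=0$. Contracting with $f_a$, and using ${\rm div}f_a=\sum_b\mathsf C^b_{ab}$, turns the constraint into
\begin{equation}\label{mom}
\sum_b(v^a-v^b)\,\mathsf C^b_{ab}+f_a(\pi_a)\pm\tfrac12\,H\wedge\iota_{f_a}B/d^{10}x=0\qquad(\mbox{no sum on }a).
\end{equation}

Let $Z^p_n$ be the space of closed $p$-forms with homogeneous coefficients of degree $n$. It is the Cartan component of $S^nV^*\otimes\Lambda^pV^*$. By the Poincar\'e lemma, $h_{[n+1]}\mapsto\Omega=dh_{[n+1]}$ is a bijection from the $V$-valued 1-forms with $\iota_yh_{[n+1]}=0$ onto $V\otimes Z^2_n$. We solve for $H_{[n]}$, $B_{[n]}$ and $\Omega$, in this order, by induction on $n$.

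The frame components $\mathsf H_{[n]}$, $\mathsf B_{[n]}$, $\mathsf C_{[n]}$ differ from $H_{[n]}$, $B_{[n]}$, $\Omega$ by terms already determined. The constraints on the forms are
\[
dH_{[n]}=-\tfrac12(B\wedge B)_{[n-1]},\qquad dB_{[n]}=0 .
\]
The first right-hand side is known, and is closed by the earlier steps. The solutions form affine spaces over $Z^7_n$ and $Z^4_n$, which pr maps bijectively onto $\fd_{3n+1}$ and $\fd_{3n+2}$. So entries (1) and (2) fix $H_{[n]}$ and $B_{[n]}$.

For $\Omega$, Pieri's rule gives $V\otimes Z^2_n=\fd_{3n+3}\oplus T_n$ with $T_n\cong S^nV^*\otimes V^*$. Entry (3) fixes the first component. The part of degree $n$ of (\ref{mom}) prescribes
\[
{\cal M}(\Omega)_a=\sum_b\big(v^a(0)-v^b(0)\big)\Omega^b_{ab}\ \in S^nV^*,\qquad a=1,\dots,10 .
\]
We must therefore show that $\cal M$ is invertible on $T_n$. Consider the map $\lambda\mapsto\Omega^b=d(y^b\lambda)$, defined on 1-forms $\lambda\in S^nV^*\otimes V^*$. By equivariance its image lies in $T_n$. By dimension, it is enough to show that its composite with $\cal M$ is invertible.

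The forms $\lambda$ split into blocks labelled by multi-indices $m$ of degree $n+1$, namely $\lambda=\sum_{a\in I}c_a(y^m/y^a)\,dy^a$, where $I$ is the support of $m$. Put $c_b=0$ for $b\notin I$. For $a\ne b$,
\[
\Omega^b_{ab}=\big[m_ac_b-(1+m_b)c_a\big]\,y^m/y^a .
\]
So the composite preserves each block. With $v=v(0)$, it acts on $(c_a)_{a\in I}$ by the matrix
\[
M_{ab}=m_a(v^a-v^b)\quad(a\ne b),\qquad M_{aa}=-\sum_{b=1}^{10}(1+m_b)(v^a-v^b) .
\]
Choose $j\in I$ and evaluate $M$ at the null vector with $v^j=1$ and all other components zero. For $a\in I\setminus\{j\}$ one has $M_{aa}=1+m_j$, $M_{aj}=-m_a$ and $M_{ja}=m_j$, and the other off-diagonal entries vanish. Hence
\[
\det M=(1+m_j)^{|I|-1}\Big[\frac{m_j}{1+m_j}\sum_{b\ne j}m_b-\sum_{b\ne j}(1+m_b)\Big]<0 .
\]
Thus $\det M$ is a polynomial with integer coefficients that is not divisible by $(v|v)$. It is invertible at a generic velocity, and the induction is complete.

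(b) The substitutions $\phi^{-1}$ and $\phi'$ have coefficients in $\cal R$. In entries (1)--(3), we may replace $\vartheta$ with $\hat\theta=D\vartheta$ for any $x$-independent positive diagonal matrix $D$, provided that we multiply by $(\det D)^{n+1}$. Indeed, this multiplies the projected frame components by $D\,\cdot$, which cancels against $\hat\theta(0)^{-1}\cdot$. Choose $D$ so that $\hat\theta(0)=\bar\theta(0)$. Then $\det D=\bar N(0)$ and
\begin{equation}\label{log}
\hat\theta^a=\exp\Big[-p_a\ln\frac{\bar N}{\bar N(0)}-\big(p_a-p_a(0)\big)\ln\bar N(0)\Big]\,\bar\theta^a ,
\end{equation}
where $p_a=\bar v^a/\tr\bar v$. The Taylor coefficients of (\ref{log}) have the stated form.

(c) If $\sigma=0$, then $\bar v$ and $\bar N$ do not depend on $x$, and $\hat\theta=\bar\theta$. So $\bar\theta(0)\cdot\bar Y_{3n+k}$ is $\bar N^{n+1}$ times the projection of $n$ orthonormal frame derivatives of the orthonormal components of $\bar H$, $\bar B$ or $d\bar\theta$. Under (\ref{GL}), $\bar N$ gains a factor $|\gamma|$, while these components and each derivative gain $|\gamma|^{-1}$. The product is invariant, which is the transformation law under ${\cal V}\to{\cal V}\gamma$. Finally, $\phi$ and $\phi'$ commute with $GL^+(10)$.

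(d) At order $\e^0$ we have $\bar u=u$. Entries (0)--(3) with $n=0$ then identify the metric, the electric field, the magnetic field and the traceless structure functions of a time-independent coframe with levels $0,1,2,3$. This is the dictionary of \cite{DHN}, which we call $\Psi$.

Now let $u$ be left-invariant on a Lie group, with $d^{10}x$ a Haar measure. Lemma~\ref{lem1} applies to the ordinary differential equations for the invariant components, so by uniqueness $\bar u$ is left-invariant. Then $\mathsf H,\mathsf B,\mathsf C$ are constant, $\bar Y_\ell=0$ for $\ell>3$, and entries (0)--(3) give $\Psi(\bar u)$. The map $\Psi$ is linear in $H$ and $B$, and its level-3 entry is the same for $u$ and $\bar u$. So $\Psi(u)$ differs from $\Psi(\bar u)$ by transients, in the sense of Lemma~\ref{lem1}. If $\Psi(u)$ is a geodesic, that lemma, applied to the closed system for $(\theta,v,Y)$, gives $\Psi(u)=\phi'(\Psi(\bar u))=\Phi(u)$.
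\end{proof}

Let us see how a mismatch at height 30 is removed. The null roots at level 3 are $\delta_a(\beta)=\sum_{b\ne a}\beta^b$, and $\delta_{10}$ has height 30. Take a vacuum solution invariant under a unimodular group with Killing form $\kappa$. The level-3 term of (\ref{coset}) gives $N^2({\rm Ric}+\frac12\kappa)$ in place of $N^2\,{\rm Ric}$ \cite{DN}. Write $g_{\rm coset}=g(1+\e^3\chi)+O(\e^4)$. Then $K$ changes by $\e^3(-\frac12\dot\chi+[K,\chi])$, and the time derivative of this must be $\frac12\e^3N^2g^{-1}\kappa$. The $(a,b)$ term in the frame expansion of the endomorphism $N^2g^{-1}\kappa$ has weight $2\delta_a$. The transient solution therefore obeys $-2\delta_a(v)\delta_b(v)\chi_{ab}=\frac12N^2\kappa_{ab}$, so that in the orthonormal frame
\begin{equation}
g^{\rm coset}_{ab}=g_{ab}-\e^3\,\frac{N^2\kappa_{ab}}{4\,\delta_a(v)\,\delta_b(v)}+O(\e^4).
\end{equation}
The unmatched term is absorbed by a local, velocity-dependent redefinition of the metric.

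Theorem~\ref{th1} also counts the data. The ratio $\dim Z^p_n/\dim S^nV^*$ tends to $\binom9{p-1}$ as $n\to\infty$. The three towers therefore hold the Taylor coefficients of
\[
84+84+(90-10)=248
\]
functions of ten variables. Two of the ten spectators, $\tr\bar v$ and $\tau$, describe the residual freedom $t\to a(x)t+b(x)$ in the choice of time. The other eight are the independent Kasner exponents. This gives the expected total of $248+8=2\times128$ functions. The sector $\sigma=0$ consists of the solutions whose asymptotic metric is $-dT^2+\sum_aT^{2p_a}(\omega^a)^2$, with constant exponents and with an $x$-dependent coframe $\omega^a$ and fluxes that are restricted only by the constraints.

\section{The fate of the Kasner exponents at height 30}

The spectators can be placed in the coset model if covariance is given up. The $\bar A$ are arbitrary constants of motion. With $s_n=\binom{n+9}9$, one has $\dim\fd_{3n}=10(10s_n-s_{n+1}-s_{n-1})\ge10s_n$ for $n\ge1$. So we may store the degree-$n$ part of $\sigma$ in the level $-3n$ part of $\bar A$. Theorem~\ref{th1} then gives an {\em injective} dynamics-preserving map from all generic formal solutions, modulo gauge, to null geodesics. This is a map of the kind conjectured in \cite{DHN,Damour}, and it uses coset positions as well as momenta, as in \cite{KN}.

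Such storage has little content by itself, since any constant of motion can be treated in this way. It is covariance under $GL(10)$ that ties the powers of the scale factors to the roots of $\E$. Let us show that covariance excludes the gradients of the Kasner exponents.

Fix a real generic $v$, and consider in both models the Kasner state with velocity $v$, $\theta=1$ and $z=0$. Evolving for unit time and then acting with $\gamma=e^{{\rm diag}(v)}$ leaves this state fixed. The composite therefore acts on linearized states, by an operator $U$ in supergravity and $U'$ in the coset model. Suppose that a dictionary preserves the dynamics, commutes with $GL^+(10)$, maps one Kasner state to the other, and is differentiable there. Then its differential $\cal D$ obeys ${\cal D}U=U'{\cal D}$.

\begin{theorem}\label{th2}
Let $W$ be a $U$-invariant space of linearized supergravity states, closed under coefficientwise convergence. Let $\cal D$ be any linear map from $W$ to linearized coset states with ${\cal D}U=U'{\cal D}$, whose kernel contains only infinitesimal volume-preserving diffeomorphisms. Then the perturbation of $\bar v$ is independent of $x$ for every element of $W$.
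\end{theorem}

\begin{proof}
Since $\phi$ and $\phi'$ are covariant, we may use asymptotic data. In the coset model, $U'$ multiplies the components of $\bar Y$ and $\bar A$ along a root $\alpha$ by $e^{-\alpha(v)}$. It is also diagonal on the off-diagonal entries of $\bar\theta$. Its only Jordan blocks couple $\bar v$ to the diagonal entries of $\bar\theta$, and they have eigenvalue 1. Hence
\begin{equation}\label{ss}
(U'-c)^2\xi'=0\quad\Longrightarrow\quad(U'-c)\xi'=0\qquad\mbox{for real }c\ne1 .
\end{equation}

In supergravity, write $\bar\theta=1+h$ and $\bar v=v+w$. In (\ref{GL}) we have $L={\rm diag}(e^{-\delta_a(v)})$, so that
\[
w(x)\to w(Lx),\qquad h^a{}_i(x)\to e^{v^i-v^a}\big(h-{\rm diag}(w)\big)^a{}_i(Lx) ,
\]
while $U$ is diagonal on the monomials of $\bar H$ and $\bar B$. The linearized states thus form a product of generalized eigenspaces, with eigenvalues $e^{-\mu(v)}$ labelled by integer linear forms $\mu$. These eigenvalues are distinct because $v$ is generic. Only finitely many of them occur up to a given order in $x$, so the projection onto each generalized eigenspace is a limit of polynomials in $U$. As $W$ is closed and invariant, it contains the projections of its elements.

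Suppose that some element of $W$ has non-constant $w$. Then $W$ contains a generalized eigenvector $\xi$ with $w^a=w_0^a\,x^m$, $w_0\ne0$ and $m\ne0$. Its eigenvalue is $c=\exp(-\sum_am_a\delta_a(v))\ne1$. The vector $\eta=c^{-1}(U-c)\xi\in W$ is the perturbation
\[
h^a=-w_0^a\,x^m\,dx^a\qquad(\mbox{no sum}),
\]
with all other components zero, and $(U-c)\eta=0$. So $(U'-c)^2{\cal D}\xi=0$, and (\ref{ss}) gives ${\cal D}\eta=0$.

By hypothesis, $\eta$ is then a volume-preserving diffeomorphism, which requires $\sum_aw_0^a=0$ and $dh^a=0$ for all $a$. The second condition forces $w_0^a=0$ unless $x^m$ is a power of $x^a$. So at most one $w_0^a$ is non-zero, and the first condition gives $w_0=0$. This is a contradiction.
\end{proof}

No locality was assumed, so a spatially non-local dictionary does not escape this conclusion. Nor is the obstruction an artefact of the time slicing or of the formal expansion. The diagonal perturbations
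\begin{equation}\label{ex}
\beta^a=v^at+x^{10}\,(b^a+w^at),\qquad(v|w)=0,\qquad(v|b)=\delta_{10}(w),
\end{equation}
solve the linearized equations exactly at $\e=1$, because their second spatial derivatives vanish. Fixing the slicing by $\sum b^a=\sum w^a=0$ leaves sixteen parameters. On them $U$ has eight Jordan blocks of size two, with eigenvalue $e^{-\delta_{10}(v)}$. The coset model offers, at this eigenvalue, only the eight-dimensional root space of $\delta_{10}$, on which $U'$ is a scalar. So the first obstruction occurs exactly at height 30, where the match of \cite{DHN} stops. It also explains the logarithm in (\ref{log}), which multiplies only gradients of the Kasner exponents.

Let us end with the limits of these results. The dictionary is a formal series around one Kasner epoch, and its denominators may vanish on a dense set of velocities of measure zero. We have not shown that it converges, or that it can be continued through the infinite sequence of wall collisions. We have not shown that it is canonical, and it does not impose the constraints of \cite{DKN}: the supergravity constraints are solved instead. Moreover, the proof uses only the form (\ref{coset}) of the geodesic equations and the $GL(10)$ content of $\E$. It does not test the higher structure constants, and it does not establish an $\E$ symmetry of supergravity.

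Within the expansion in which the conjecture was formulated, however, the outcome is definite. The gradient representations of $\E$ parametrize the solutions of the supergravity constraints with uniform Kasner exponents, and the two dynamics agree on these solutions at every height. A covariant description of the remaining eight functions requires a model with Jordan blocks at the null roots, and hence something beyond geodesic motion on $\KE$.

\end{document}
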